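# Reconstructing Metric-Affine Gravity from the Standard Model and Dark Matter Fermions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Eliminating torsion and non-metricity from General Relativity (GR) leaves contact interactions among matter fields. We solve the inverse problem at tree level for the Standard Model with massive singlet fermions, allowing for flavour-dependent couplings to gravity. We give a necessary and sufficient condition for a set of current-current interactions to arise from a given formulation of GR. For generic couplings, we reconstruct the gravitational action explicitly from scattering amplitudes. With universal fermion couplings, metric-affine gravity has exactly 21 physical parameters and Einstein-Cartan gravity has 11. Two metric-affine theories are equivalent if their amplitudes with at most eleven legs agree, and this bound is sharp. Finally, we compute the abundance of light fermionic dark matter for general couplings. At leading order, its production can always be reproduced by an Einstein-Cartan model.

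## 1 Introduction

**Overall goal.** If the connection is independent of the metric, GR acquires torsion, non-metricity or both. In actions with at most two derivatives, these fields do not propagate. Matter sources them, and solving for them produces contact interactions in an ordinary metric theory [1]. One would like to learn from these interactions which formulation of GR describes Nature. This requires the map from observables back to geometry, which is the subject of this paper.

**From geometry to interactions.** The forward map is well understood. Karananas, Shaposhnikov, Shkerin and Zell derived it for the Standard Model (SM) in Einstein-Cartan (EC) gravity [2]. Rigouzzo and Zell extended it to metric-affine gravity, first for a scalar field [3] and then for the SM [4]. For universal fermion couplings, ref. [4] finds ten interactions. Their coefficients are cubic polynomials in the squared Higgs field, divided by a common quartic. It counts 51 couplings, or 37 without the tensor parts of the connection, and identifies one redundancy.

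Related work has studied when the connection is non-dynamical [5], the scalar sector in more detail [6], projective symmetries [7, 8] and flavour-dependent couplings of torsion [9].

**The inverse problem.** To our knowledge, three questions have remained open. Which metric theories arise in this way? When do two gravitational actions make the same predictions? How much information is needed to decide? Comparing Lagrangians is not enough, since field redefinitions and Fierz identities remove some operators and mix others.

**Phenomenological implications.** The contact interactions can produce singlet fermion dark matter [10]. Mudruňka and Nakayama recently added graviton exchange to this computation in EC gravity [11]. Ref. [4] showed that the mechanism persists in metric-affine gravity, but left its quantitative analysis for general couplings open.

**Present work.** We obtain four results.

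1. We characterize the metric theories that arise from each formulation, up to physical equivalence. This covers flavour-dependent couplings and projectively invariant actions, for which the denominator of [4] vanishes.
2. For generic couplings, we reconstruct the action from observables and find the exact number of physical parameters.
3. Without assuming generic couplings, we give a sharp bound on the number of external particles needed to tell two theories apart.
4. We determine the dark matter abundance for general couplings and what it can reveal about the formulation of GR.

Our algebraic tool is the classical realization theory of linear systems [12, 13]. Its Hankel matrices have recently been used to recover heavy particles from an expansion in energy [14, 15], whereas we expand in the Higgs field. We also borrow the ideas of field-dependent couplings [16] and on-shell contact terms [17].

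Section 2 introduces the fields, section 3 solves the inverse problem and section 4 treats dark matter. We conclude in section 5. Appendices A and B contain proofs, and appendix C recovers known limits.

**Conventions.** The signature is $(-,+,+,+)$ and $M_P=1$. A ring marks Levi-Civita quantities, and a dot contracts spacetime indices. The gauge-covariant derivative is $D_\mu=\partial_\mu-ig'YB_\mu-\dots$. All amplitudes are tree amplitudes.

## 2 Geometry and matter

### 2.1 The vectors of the connection

Torsion contains two vectors, $\hat T_\mu$ and $T_\mu$, and non-metricity contains two more, $\hat Q_\mu$ and $Q_\mu$. We adopt the selection rules of [4]: operators have mass dimension at most four and at most two derivatives, with the connection counted as one derivative. The remaining tensor parts of the connection then have no sources and drop out [4].

A formulation is therefore specified by the number $r$ of vectors it retains, which we collect in a column $X_\mu$. Metric gravity has $r=0$. EC gravity and the torsion-free Weyl formulation have $r=2$, and metric-affine gravity has $r=4$.

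### 2.2 Currents and flavour

We write the fermions as left-handed fields $\psi=(q,u^c,d^c,l,e^c,N^c)$, where $N^c$ denotes the singlets. We assume that the quark Yukawa matrices are invertible and that the bare mass matrix of the singlets is not zero. The Higgs doublet $\Phi$ has the potential $\lambda(\varphi^2-v^2)^2/4$, where $\varphi^2=2\Phi^\dagger\Phi$.

A *flavour matrix* is a Hermitian matrix acting on the generation indices within each gauge representation. Let $\mathfrak g$ be the space of flavour matrices that generate symmetries of the Yukawa couplings and masses. We require gravity to respect these symmetries, and choose a basis $\tau^I$ of the flavour matrices that commute with $\mathfrak g$. This is no restriction for generic Yukawa couplings and Majorana masses, since $\mathfrak g$ then consists of baryon number alone. Hypercharge is a flavour matrix, $Y=Y_I\tau^I$.

The currents that can source $X_\mu$ are

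$$
j^0_\mu=\partial_\mu\varphi^2,\qquad j^S_\mu=S_\mu=\tfrac i2\,\Phi^\dagger D_\mu\Phi+\text{h.c.},\qquad j^I_\mu=J_\mu[\tau^I],
\tag{2.1}
$$

where $J_\mu[\tau]=\bar\psi\gamma_\mu\tau\psi$. We denote their number by $n$. With three singlets and general flavour structure, $n=56$. The *universal* model of [4] keeps only the total vector and axial fermion currents $V_\mu$ and $A_\mu$, so that $n=4$.

## 3 Metric-affine gravity from the Standard Model

### 3.1 The theory

The general Lagrangian is

$$
\mathcal L=\tfrac12\Omega^2\mathring R+\mathcal L_{\rm m}+\tfrac12X^T\!\cdot(M_0+\varphi^2M_1)X-X^T\!\cdot a\,j,\qquad \Omega^2=1+\xi\varphi^2 .
\tag{3.1}
$$

Here $\mathcal L_{\rm m}$ is the renormalizable matter Lagrangian, and $M_0$ and $M_1$ are real symmetric $r\times r$ matrices. The real $r\times n$ matrix $a$ has columns $a_0$, $a_S$ and $a_I$.

We rescale $g_{\mu\nu}\to\Omega^{-2}g_{\mu\nu}$, $\Phi\to\Omega\Phi$ and $\psi\to\Omega^{3/2}\psi$, go to unitary gauge, and define

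$$
x=\frac{\varphi^2}{1+\xi\varphi^2},\qquad \chi_\mu=\frac{\partial_\mu x}{1-\xi x},\qquad z_\mu=\tfrac14\,(g'B_\mu-gW^3_\mu),
\tag{3.2}
$$

where $\varphi$ is the original field. Let $x_0$ be the vacuum value of $x$ and $t=x-x_0$. The terms containing $X$ keep their form, with currents $j=(\chi,\,xz,\,J[\tau^I])$ and the matrix

$$
M(x)=M_0+x\,(M_1-\xi M_0).
\tag{3.3}
$$

This matrix is again linear in the field variable.

We take $M(x_0)$ to be invertible. Actions with projective symmetries reduce to this case. Indeed, suppose that $M(x)$ has constant rank near $x_0$ and that $a^T$ annihilates its kernel, so that the connection imposes no constraint on matter. A fixed complement of $\ker M(x_0)$ remains a complement of $\ker M(x)$ nearby. Since the action does not depend on the component of $X$ in the kernel, we may restrict $X$ to this complement, which lowers $r$. Ordinary projective invariance gives $r=3$.

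### 3.2 Equivalent metric theory

The equation of motion yields $X=M^{-1}aj$, and we obtain

$$
\begin{aligned}
\mathcal L={}&\tfrac12\mathring R+\mathcal L_0-\frac{\tilde\lambda}{4}t^2-\frac{g^2}{4}x\,W^+\!\cdot W^--2xz^2-\frac12\Big(\frac1{4x}+\frac32\xi^2\Big)\chi^2\\
&-\tfrac12\big(\psi^Tm(x)\psi+\text{h.c.}\big)-\tfrac12F_{ab}(x)\,j^a\!\cdot j^b ,
\end{aligned}
\tag{3.4}
$$

with

$$
F(x)=a^TM(x)^{-1}a .
\tag{3.5}
$$

The part $\mathcal L_0$ contains the gauge-covariant kinetic terms of vectors and fermions, and $\tilde\lambda=\lambda(1+\xi v^2)^2$. In terms of the Yukawa masses $m_Y$ and the bare singlet masses $m_N$ in the vacuum,

$$
m(x)=\sqrt{\frac{x}{x_0}}\;m_Y+\sqrt{\frac{1-\xi x}{1-\xi x_0}}\;m_N .
\tag{3.6}
$$

We now regard eq. (3.4) as a theory $(\xi,F)$ in its own right, with an *arbitrary* real symmetric analytic matrix $F=\sum_kF^{(k)}t^k$. We define $\deg F$ as the rank of the infinite block Hankel matrix $(F^{(k+l)})_{k,l\ge0}$. The symmetric realization theorem [12, 13], proved in appendix A for completeness, then reads:

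**Result 1.** *A matrix $F$ has the form (3.5) with $r$ vectors if and only if $\deg F\le r$. If $\deg F=r$, the couplings are unique up to*

$$
M\to\Theta^TM\Theta,\qquad a\to\Theta^Ta,\qquad \Theta\in GL(r,\mathbb R).
\tag{3.7}
$$

### 3.3 Observable content

Next we determine which parts of $F$ can be measured. We hold fixed the ordinary parameters, namely the gauge couplings, $x_0$, $m_Y$, $m_N$ and $\tilde\lambda$. Two theories are called *equivalent* if they have the same masses and on-shell amplitudes in the electroweak vacuum. Local invertible field redefinitions preserve these amplitudes [18], and we perform three of them.

First, we shift $B_\mu$ by a gradient, such that

$$
z\to z-\frac{F_{0S}}{4+xF_{SS}}\,\chi .
\tag{3.8}
$$

The field strength is unchanged, and the term $z\cdot\chi$ cancels. Taking into account the coupling $g'B\cdot J[Y]$ in $\mathcal L_0$, the remaining terms with $\chi$ are $-\frac12\kappa\chi^2-\chi\cdot J[b]$, where

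$$
\begin{aligned}
\kappa&=\frac1{4x}+\frac32\xi^2+F_{00}-\frac{xF_{0S}^2}{4+xF_{SS}},\\
b&=\Big(F_{0I}-\frac{F_{0S}\,(xF_{SI}-4Y_I)}{4+xF_{SS}}\Big)\tau^I .
\end{aligned}
\tag{3.9}
$$

We assume a healthy vacuum, in which $\Omega^2$, $\tilde\lambda$, $\kappa$ and $4+xF_{SS}$ are positive.

Second, we remove $\chi\cdot J[b]$ by a unitary rotation $\psi\to U(x)\psi$. Third, we introduce the canonical Higgs field $h$. These steps are defined by

$$
i\frac{dU}{dx}=\frac{b\,U}{1-\xi x},\qquad \frac{dh}{dx}=\frac{\sqrt\kappa}{1-\xi x},\qquad U(x_0)=1,\quad h(x_0)=0 .
\tag{3.10}
$$

The Lagrangian becomes $\frac12\mathring R+\mathcal L_0-\frac12(\partial h)^2-\mathcal P$, where

$$
\begin{aligned}
\mathcal P={}&\frac{\tilde\lambda}4t^2+\frac{g^2}4x\,W^+\!\cdot W^-+\frac x2(4+xF_{SS})z^2+\tfrac12\big(\psi^TU^TmU\psi+\text{h.c.}\big)\\
&+xF_{SI}\,z\cdot J_U^I+\tfrac12F_{IK}\,J_U^I\cdot J_U^K
\end{aligned}
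\tag{3.11}
$$

and $J_U^I=J[U^\dagger\tau^IU]$. All dependence on $\xi$ and $F$ now lies in $\mathcal P$, which contains no derivatives.

To state what is observable, we define

$$
\hat F=E^T\Big(F-\frac{x\,F_{\bullet S}F_{S\bullet}}{4+xF_{SS}}\Big)E .
\tag{3.12}
$$

Here $F_{\bullet S}$ is column $S$ of $F$, and right multiplication by $E$ adds $Y_I$ times column $S$ to column $I$. Then eq. (3.9) becomes $\kappa=1/(4x)+3\xi^2/2+\hat F_{00}$ and $b=\hat F_{0I}\tau^I$. If $F$ has the form (3.5), the Sherman-Morrison formula gives

$$
\hat F=\hat a^T\hat M^{-1}\hat a,\qquad \hat M=M+\frac x4\,a_Sa_S^T,\qquad \hat a=aE .
\tag{3.13}
$$

Since $\hat M$ is still linear in $x$, Result 1 applies to $\hat F$ as well.

We call a symmetric matrix $\Delta$ *invisible* if it is a sum of matrices of the following three types:

- Only the entries $\Delta_{0S}=\Delta_{S0}$ are non-zero.
- Only the entries $\Delta_{0I}=\Delta_{I0}$ are non-zero, and $\Delta_{0I}\tau^I\in\mathfrak g$.
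- Only the entries $\Delta_{IK}$ are non-zero, and $\Delta_{IK}J[\tau^I]\cdot J[\tau^K]$ vanishes by a Fierz identity.

We write $\hat F\simeq\hat F'$ if the difference is invisible for every $x$. Appendix B shows that there are no other redundancies:

**Result 2.** *Two theories are equivalent if and only if $\xi=\xi'$ and $\hat F\simeq\hat F'$. If their masses and their amplitudes with at most $\ell$ legs agree, where $\ell\ge3$, then $\xi=\xi'$ and $\hat F\simeq\hat F'+O(t^{\ell-3})$.*

### 3.4 Reconstruction of the action

For an explicit inversion, we need a row of $\hat F$ that is fully observable. Consider the functional

$$
\rho(\tau)=\tfrac13\big(\operatorname{tr}\tau_{d^c}-\operatorname{tr}\tau_{u^c}\big),\qquad \rho(Y)=1,
\tag{3.14}
$$

where the traces run over generations. It vanishes on $\mathfrak g$, because invariance of the invertible quark Yukawa matrices implies $\operatorname{tr}\tau_{u^c}=-\operatorname{tr}\tau_q=\operatorname{tr}\tau_{d^c}$. Moreover, no Fierz identity involves the quark currents (appendix B.1). Thus the row $\hat F_{\rho a}=\sum_I\rho(\tau^I)\hat F_{Ia}$ is observable. From its Taylor coefficients we form

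$$
(H_0)_{kl}=\hat F^{(k+l)}_{\rho\rho},\qquad (H_1)_{kl}=\hat F^{(k+l+1)}_{\rho\rho},\qquad G_{ka}=\hat F^{(k)}_{\rho a},\qquad 0\le k,l<r .
\tag{3.15}
$$

**Result 3.**

*(a) A theory $(\xi,F)$ is equivalent to a formulation of GR with $r$ vectors if and only if $\hat F\simeq\hat F'$ for some $\hat F'$ of degree at most $r$.*

*(b) If $\det H_0\ne0$, this holds if and only if*

$$
\boxed{\;\hat F(x)\simeq G^T\,(H_0-tH_1)^{-1}\,G\;}
\tag{3.16}
$$

*The couplings are then $\hat M=H_0-tH_1$ and $\hat a=G$, uniquely up to eq. (3.7).*

*(c) Within the universal model with Majorana singlets, equivalence means $\xi=\xi'$ and $F=F'$. Hence the condition in this model is $\deg F\le r$, whether or not $\det H_0$ vanishes.*

In (a), necessity follows from eq. (3.13) and Results 1 and 2. For sufficiency, Result 1 provides matrices $\hat M$ and $\hat a$ that represent $\hat F'$. We set $a=\hat aE^{-1}$ and $M=\hat M-xa_Sa_S^T/4$. This matrix is invertible in the vacuum, since

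$$
\frac{\det M}{\det\hat M}=1-\frac x4\hat F_{SS}=\frac4{4+xF_{SS}} .
$$

By Result 2, the corresponding action (3.1) is equivalent to the given theory.

For (b), suppose that $\hat F\simeq\hat a^T\hat M^{-1}\hat a$. Write $\hat M(x)=\hat M(x_0)(1-t\Lambda)$ and $w=\hat M(x_0)^{-1}\hat a$, and define the square matrix

$$
P=(w_\rho,\ \Lambda w_\rho,\ \dots,\ \Lambda^{r-1}w_\rho).
\tag{3.17}
$$

Eq. (A.1) gives $P^T\hat MP=H_0-tH_1$ and $P^T\hat a=G$. Since $\det H_0\neq0$, the matrix $P$ is invertible. Choosing $\Theta=P$ proves both eq. (3.16) and uniqueness. The converse follows from (a).

For (c), equivalence fixes $F_{SS}$, $F_{SV}$ and $F_{SA}$. It also fixes the three four-fermion coefficients, which are visible among quarks. Since $\rho$ vanishes on the flavour matrices of $V$ and $A$, we have $\rho(b)=4F_{0S}/(4+xF_{SS})$, which fixes $F_{0S}$. The Yukawa couplings conserve only multiples of $V$ among the combinations of $V$ and $A$, and the Majorana masses violate $V$. Thus $b$ also fixes $F_{0V}$ and $F_{0A}$. Finally, $\kappa$ fixes $F_{00}$.

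**Number of parameters.** Let gravity couple to $j^0$, $S$ and any chosen set of $n-2$ independent fermion currents. Then $\det H_0$ is a rational function of the couplings, and it does not vanish identically. For example, take $a_I=0$, $a_S\propto(1,\dots,1)^T$ and $\hat M=\operatorname{diag}(1+t,\dots,1+rt)$, for which $P$ is proportional to an invertible Vandermonde matrix. Hence (b) applies on an open dense set of couplings.

On this set, the equivalence classes are exactly the orbits of eq. (3.7). The group acts freely because $P\to\Theta^{-1}P$. Including $\xi$, the number of physical parameters is therefore

$$
r(r+1)+rn+1-r^2=r(n+1)+1 .
\tag{3.18}
$$

Eq. (3.7) alone gives this number as an upper bound. Results 2 and 3 show that it is exact.

| Formulation | $r$ | Universal ($n=4$) | General flavour ($n=56$) |
|---|---|---|---|
| Metric | 0 | 1 | 1 |
| Axial torsion only | 1 | 6 | 58 |
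| EC or Weyl | 2 | 11 | 115 |
| Projectively invariant metric-affine | 3 | 16 | 172 |
| Metric-affine | 4 | 21 | 229 |

*Table 1: Number of physical gravitational couplings.*

We note four consequences.

- **The hierarchy is strict.** A generic theory with $r$ vectors has $\deg\hat F_{\rho\rho}=r$. No theory with fewer vectors reproduces it, whatever its flavour structure.
- **Dimension-six operators already separate formulations.** All minors of $F$ of size $r+1$ vanish. In the universal model, EC and Weyl gravity therefore predict
$$
\det\begin{pmatrix}F_{SS}&F_{SV}&F_{SA}\\F_{SV}&F_{VV}&F_{VA}\\F_{SA}&F_{VA}&F_{AA}\end{pmatrix}=0,
\tag{3.19}
$$
which generic metric-affine theories violate.
- **Metric-affine gravity can itself be falsified.** If the universal $4\times4$ matrix $F(x_0)$ is invertible, so is $a$. The condition $\deg F\le4$ then says precisely that $F^{-1}$ is linear in $x$. The ten fractions of [4] contain 44 ratios of coefficients, of which only 20 are independent. For instance, $F=\mathbb 1_4\sum_{p=1}^4(1+pt)^{-1}$ has the functional form found there, but its degree is 16.
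- **The Higgs current affects inflation.** It enters the kinetic function $\kappa$ through the mixing removed in eq. (3.8). By eq. (3.13), its whole effect on the single-field action is the replacement $M\to\hat M$ in the scalar theory of [3].

### 3.5 How many amplitudes are needed

The following statement holds for all couplings, including those with $\det H_0=0$.

**Result 4.** *Two theories with $r$ and $r'$ vectors are equivalent if their masses and their amplitudes with at most $r+r'+3$ legs agree. For $r+r'\ge1$, this number cannot be lowered.*

Set $d=r+r'$. By Result 2, $\xi=\xi'$ and $\hat F\simeq\hat F'+O(t^d)$. Apply to $\hat F-\hat F'$ any linear functional that annihilates the invisible matrices. By Cramer's rule, the result is a polynomial of degree at most $d-1$, divided by $\det\hat M\det\hat M'$. Since it is $O(t^d)$, it vanishes. Thus $\hat F\simeq\hat F'$, and the theories are equivalent.

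For sharpness, we expand in partial fractions,

$$
\frac{t^{d-1}}{\prod_{p=1}^d(1+pt)}=\sum_{p=1}^d\frac{c_p}{1+pt},\qquad c_p\ne0 .
\tag{3.20}
$$

In both theories, let every vector couple only to $V$, with unit strength. Take $M=\operatorname{diag}\big((1+pt)/c_p\big)_{p\le r}$ and $M'=-\operatorname{diag}\big((1+pt)/c_p\big)_{p>r}$. Then $F_{VV}-F'_{VV}$ equals eq. (3.20). The first difference between the theories is the operator $h^{d-1}V\cdot V$, which has $d+3$ legs.

In particular, nine legs suffice to compare a metric-affine theory with an EC theory, and eleven to compare two metric-affine theories.

## 4 Implications for fermionic dark matter

### 4.1 Review of the portal

In the scenario of [10], SM particles annihilate into singlet fermions $N$, which never thermalize. Production starts during radiation domination at a temperature $T_{\rm prod}\gg v$. We work at leading order in $1/M_P^2$ and evaluate $F$ at $x=0$, where we take $M$ to be invertible.

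Dark matter consists of one chiral field $N_i$ in the Majorana case and two in the Dirac case. We assume that all couplings respect a symmetry that stabilizes it. With $J_i=\bar N_i\gamma N_i$, the contact interactions responsible for production are

$$
\mathcal L\supset-\sum_iJ_i\cdot\big(J[C_i]+F_{iS}\,S+F_{i0}\,\partial x\big).
\tag{4.1}
$$

Here $C_i$ is the restriction of $F_{iI}\tau^I$ to the 45 chiral SM fermions. The last term gives amplitudes proportional to the dark matter mass $M_N$ [10]. The term with $S$ has no such suppression, and it is not included in the abundances given in [4, 10, 11].

### 4.2 Portal for general couplings

We first show that *at this order, the production amplitudes of every metric-affine theory are reproduced by an EC theory, for any $M_N$.* Let $F_{N\bullet}$ denote the one or two rows of $F$ that belong to the currents $J_i$, and let $F_{NN}$ be their diagonal block. If this block is invertible, we keep $\xi$ and choose $M=F_{NN}$ and $a=F_{N\bullet}$. This uses at most two vectors and gives

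$$
F^{\rm EC}=F_{\bullet N}F_{NN}^{-1}F_{N\bullet},\qquad F^{\rm EC}_{N\bullet}=F_{N\bullet}.
\tag{4.2}
$$

Universal couplings remain universal in this construction. If $F_{NN}$ is singular, we first replace it by an invertible matrix. This only changes the self-interactions of dark matter, though it may break universality.

Next we compute the abundance for $M_N\ll T$, neglecting thermal masses. For each $N_i$, eq. (4.1) gives

$$
|\mathcal A|^2=|(C_i)_{kl}|^2s^2(1\pm\cos\theta)^2,\qquad |\mathcal A|^2=\tfrac14F_{iS}^2\,s^2\sin^2\theta .
\tag{4.3}
$$

The first expression applies to each SM fermion pair $(k,\bar l)$, and the second to each of the two complex Higgs components. Summing and averaging over $\theta$ gives $\omega s^2$, with $\omega=\frac43\operatorname{tr}C_i^2$ and $\omega=\frac13F_{iS}^2$, respectively.

The average of $s^2$ over the incoming directions is $16p_1^2p_2^2/3$. The number of particles produced per unit time and volume is thus

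$$
2\int\frac{p_1dp_1}{4\pi^2}\frac{p_2dp_2}{4\pi^2}f(p_1)f(p_2)\,\frac{\omega}{8\pi}\,\frac{16}{3}p_1^2p_2^2=\frac{\omega I_3^2}{12\pi^5}T^8,\qquad I_k=\int_0^\infty\frac{y^k\,dy}{e^y\pm1}.
\tag{4.4}
$$

The contact amplitudes have angular momentum one and graviton exchange has angular momentum two. They therefore do not interfere in the total rate, as found for EC gravity in [11]. That reference gives the graviton-mediated rate $16087\pi^3T^8/20736000$ for a Dirac fermion, half of which belongs to each chiral field. Using $I_3=\pi^4/15$ for bosons and $7/8$ of this for fermions, we obtain the total rate

$$
\mathcal R=\frac{49\pi^3}{2073600}\,C_f\,T^8,\qquad C_f=\sum_i\Big(16\operatorname{tr}C_i^2+\frac{256}{49}F_{iS}^2+\frac{16087}{980}\Big).
\tag{4.5}
$$

The yield is $\mathcal R$ divided by three times the product of the Hubble rate and the entropy density, all evaluated at $T_{\rm prod}$. For 106.75 relativistic degrees of freedom, this leads to

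$$
\frac{\Omega_N}{\Omega_{DM}}\approx3.5\cdot10^{-2}\,C_f\,\Big(\frac{M_N}{10\ \text{keV}}\Big)\Big(\frac{T_{\rm prod}}{M_P}\Big)^3 .
\tag{4.6}
$$

At fixed $M_N$ and $T_{\rm prod}$, no formulation produces less dark matter than metric gravity.

Finally, inserting $(p_1+p_2)/2$ in eq. (4.4) shows that each channel produces particles of mean momentum $TI_4/I_3$. This includes graviton exchange, whose squared amplitude also scales as $s^2$. If a fraction $\eta$ of the particles comes from fermion annihilation, then before later entropy dilution

$$
\frac{\langle p\rangle}{T}=\frac{4\zeta(5)}{\zeta(4)}\Big(1+\frac{\eta}{14}\Big),\qquad\text{so that}\qquad 3.83<\frac{\langle p\rangle}{T}<4.11 .
\tag{4.7}
$$

For metric gravity, the rates of [11] give $\eta=6615/16087$ and $\langle p\rangle/T\approx3.94$. *No choice of couplings changes the mean momentum by more than 4.1% from its metric value.*

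## 5 Conclusion

We have determined what tree amplitudes of the SM with massive singlets can reveal about the formulation of GR. They measure $\xi$ and the matrix $\hat F$, up to three explicit redundancies. The number of vectors in the connection bounds the degree of this matrix, and there is no other restriction. For generic couplings, eq. (3.16) contains all resulting predictions and returns the gravitational action. Dark matter production probes at most two rows of $F$ at leading order, so it cannot separate metric-affine from EC gravity.

The analysis has three limitations. For flavour-dependent couplings with $\det H_0=0$, the criterion remains exact but involves a search over the invisible entries. Loop corrections need not preserve our relations, which should therefore be read as tree-level matching conditions. Lastly, the interactions are Planck-suppressed unless the couplings are large, so our statements concern what can be distinguished in principle.

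## A Realization of the interaction matrix

Suppose that $F=a^TM^{-1}a$, and write $M(x)=M(x_0)(1-t\Lambda)$ and $w=M(x_0)^{-1}a$. Symmetry of $M(x)$ implies $M(x_0)\Lambda=\Lambda^TM(x_0)$. The geometric series then gives

$$
F^{(k+l)}=(\Lambda^kw)^T\,M(x_0)\,(\Lambda^lw).
\tag{A.1}
$$

Thus the Hankel matrix factors through $\mathbb R^r$, and $\deg F\le r$.

Conversely, consider polynomials in a variable $y$ with coefficients in $\mathbb R^n$, equipped with the symmetric form $\langle y^ke_a,y^le_b\rangle=F^{(k+l)}_{ab}$. Let $\mathcal E$ be the quotient by the null space of this form. Its dimension is $\deg F$. Multiplication by $y$ is self-adjoint, so it preserves the null space and induces an operator $\Lambda$ on $\mathcal E$.

Choose a basis of $\mathcal E$, let $M(x_0)$ be its Gram matrix, and let $w_a$ be the class of $e_a$. Then $M(x)=M(x_0)(1-t\Lambda)$ is symmetric, and together with $a=M(x_0)w$ it reproduces every $F^{(k)}$. If $\deg F<r$, we add unsourced vectors. Any such $M(x)$ has the form (3.3).

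If $\deg F=r$, eq. (A.1) shows that the vectors $\Lambda^kw_a$ span $\mathbb R^r$ in every realization. The map $y^ke_a\mapsto\Lambda^kw_a$ then identifies $\mathcal E$ with $\mathbb R^r$ and preserves the form, $\Lambda$ and $w$. Any two realizations therefore differ by a change of basis. This proves Result 1.

## B Details on the observable content

### B.1 Fierz identities

In two-component notation,

$$
J[\tau]\cdot J[\tau']\propto\tau^k{}_i\,\tau'^{\,l}{}_j\,(\psi^i\psi^j)(\bar\psi_k\bar\psi_l),
$$

where the indices combine gauge and generation labels and $\psi^i\psi^j$ is symmetric. A four-fermion operator thus vanishes exactly when $\Delta_{IK}\tau^I\otimes\tau^K$ vanishes on symmetric tensors.

For two different gauge representations, symmetrization does not restrict the generation indices. For two copies of a representation of dimension greater than one, the gauge indices can be symmetric or antisymmetric, so again all generation tensors occur. Non-trivial identities therefore involve only the $e^c$ currents or only the singlet currents.

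### B.2 Amplitudes determine the vertices

We show that agreement of the masses and of the amplitudes with at most $\ell$ legs implies that $\mathcal P$ and $\mathcal P'$ agree in all terms with at most $\ell$ fields.

The quadratic terms agree because the masses do. Suppose that the first difference has $k\ge3$ fields. The $k$-leg diagrams with an internal line use only smaller vertices, so they coincide. Vertices obtained by attaching gravitons to $\mathcal P-\mathcal P'$ have more than $k$ legs. The difference of the $k$-leg amplitudes is therefore the contact term of $\mathcal P-\mathcal P'$, and we must show that it does not vanish on shell.

For $k\ge4$, take high energies at generic fixed angles, with transverse polarizations. Each assignment of species and helicities then selects one operator coefficient. It multiplies one of the non-zero structures

$$
1,\qquad\epsilon_1\cdot\epsilon_2,\qquad\langle12\rangle,\qquad\langle1|\epsilon_3|2],\qquad\langle12\rangle[34],
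$$

or a conjugate. In the last case, the coefficient is the symmetrized tensor of appendix B.1. Hence a vanishing contact term implies a vanishing operator.

For $k=3$, we use complex momenta. The structures $1$ and $\epsilon_1\cdot\epsilon_2$ are non-zero. For two fermions and a Higgs or $Z$ boson, go to the boson rest frame, where $p_{1,2}=(E_{1,2},\pm\vec p)$ and $E_1+E_2\ne0$. The masses fix only $\vec p^{\,2}$. We can thus choose a complex $\vec p\neq0$ and also reverse its sign.

Multiply the vertex by the two fermion spin sums. Up to signs and a mass term independent of $\vec p$, each chiral coupling $c$ appears in its own $2\times2$ block as

$$
c\,(E_1+\vec p\cdot\vec\sigma)(E_2+\vec p\cdot\vec\sigma)\qquad\text{or}\qquad c\,(E_1+\vec p\cdot\vec\sigma)\,\vec\epsilon\cdot\vec\sigma\,(E_2-\vec p\cdot\vec\sigma).
$$

The traceless parts odd in $\vec p$ are $c(E_1+E_2)\,\vec p\cdot\vec\sigma$ and $ic(E_1+E_2)(\vec p\times\vec\epsilon)\cdot\vec\sigma$. They vanish for all $\vec\epsilon$ only if $c=0$.

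### B.3 Proof of Result 2

Eq. (3.12) acts invertibly on the block of entries without an index $0$. It changes $F_{IK}$ only by terms built from $F_{SS}$ and $F_{SI}$. Agreement of this block up to Fierz identities is therefore the same statement for $F$ and for $\hat F$, to any order in $t$.

**Sufficiency.** Let $\xi=\xi'$ and $\hat F\simeq\hat F'$. Then $\kappa$, $F_{SS}$, $F_{SI}$ and the four-fermion operator agree, and $b'=b+c$ with $c(x)\in\mathfrak g$. Let $U_c$ solve eq. (3.10) with $c$ in place of $b$. It commutes with all $\tau^I$ and leaves $m(x)$ invariant. Hence $U'=U_cU$, and $U_c$ drops out of eq. (3.11). Thus $\mathcal P=\mathcal P'$.

**Necessity.** By appendix B.2, we may assume that $\mathcal P$ and $\mathcal P'$ agree in all terms with at most $\ell$ fields. We proceed in four steps.

1. The $W$ term gives $x(h)=x'(h)+O(h^{\ell-1})$. Since $dx/dh\ne0$, we may compare all coefficient functions as series in $t$, up to $O(t^{\ell-1})$. Moreover, the functions $dh/dx$ agree up to $O(t^{\ell-2})$.

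2. The squared norm of the singlet block of $U^TmU$ is $\operatorname{tr}(m_N^\dagger m_N)(1-\xi x)/(1-\xi x_0)$. Since $m_N\neq0$ and $\ell\ge3$, its linear term gives $\xi=\xi'$. Step 1 and eq. (3.10) then imply $\hat F_{00}=\hat F'_{00}+O(t^{\ell-2})$.

3. By sufficiency, we may take $b$ and $b'$ in a fixed linear complement of $\mathfrak g\cap\operatorname{span}(\tau^I)$. Suppose that $b-b'=\delta\,t^k+\dots$ with $\delta\ne0$. By eq. (3.10), the leading term of $U^TmU-U'^TmU'$ is a non-zero multiple of
$$
\big(\delta^Tm(x_0)+m(x_0)\delta\big)\,t^{k+1}.
$$
The Yukawa and bare masses occupy different blocks, so this vanishes only for $\delta\in\mathfrak g$, which is excluded. Hence $k+1\ge\ell-1$. It follows that $b=b'+O(t^{\ell-2})$ and $U=U'+O(t^{\ell-1})$.

4. We can now undo the rotation in the remaining terms of eq. (3.11). They show that $F_{SS}$ agrees up to $O(t^{\ell-1})$, $F_{SI}$ up to $O(t^{\ell-2})$, and the four-fermion operator up to $O(t^{\ell-3})$.

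Together, these steps give $\hat F\simeq\hat F'+O(t^{\ell-3})$. If this holds for all $\ell$, analyticity gives $\hat F\simeq\hat F'$.

## C Known limits

**Reproducing [4].** For $X=(\hat T,T,\hat Q,Q)$ and universal currents, eq. (3.1) is the vector part of the action of [4]. In the notation used there,

$$
M_0+\varphi^2M_1=\begin{pmatrix}2C_2&C_3&E_4&E_2\\C_3&2C_1&E_3&E_1\\E_4&E_3&2B_2&B_3\\E_2&E_1&B_3&2B_1\end{pmatrix}.
$$

Its determinant is the common denominator of the ten interactions. The upper left $2\times2$ block gives the theory of [2].

**Reproducing [10, 11].** Consider $\frac12\Omega^2R$ with the non-minimal fermion couplings $\alpha$ and $\beta$ of [10]. The matrix above has rank three. In the basis $\big(\hat T,\ T+\frac12(Q-\hat Q),\ Q-4\hat Q\big)$, we have $M=\operatorname{diag}(\frac1{24},-\frac23,\frac1{36})$, and the sources are $\frac18A$, $\xi\chi-\frac12(\alpha V+\beta A)$ and $0$. Eq. (3.5) gives

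$$
F_{00}=-\tfrac32\xi^2,\qquad F_{VV}=-\tfrac38\alpha^2,\qquad F_{VA}=-\tfrac38\alpha\beta,\qquad F_{AA}=\tfrac38(1-\beta^2).
$$

The first entry yields the Palatini kinetic term, and the others yield the four-fermion interaction of [10]. For Majorana dark matter,

$$
16\operatorname{tr}C^2=\tfrac94\Big[24(1+\alpha^2-\beta^2)^2+21\big(1-(\alpha+\beta)^2\big)^2\Big],
$$

which is the coefficient $C_M$ of [10]. For Dirac dark matter with $\alpha=\beta=0$, eq. (4.5) gives $\mathcal R=7207\pi^3T^8/1296000$, in agreement with eq. (3.36) of [11].
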